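\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Dimension Drop in the Strong Attraction Limit]{Dimension Drop for Minimizers in the Strong Attraction Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study probability measures on $\R^n$ that minimize the Riesz energy with kernel $|x-y|^{-\lambda}$ under a bound on the diameter of the support. This is the strong attraction limit of the power-law interaction energies, and it is equivalent to the isodiametric problem for capacity. For $\lambda<n-2$, minimizers live on the boundary of a body of constant width. We prove that their nature changes at $\lambda=n-3$. Above this exponent they are absolutely continuous with respect to surface area. Below it they are concentrated on a set of Hausdorff dimension strictly less than $n-1$. For $\lambda<n-5$ we show that even the closed support misses part of the boundary, as suggested by Burchard, Choksi and Hess-Childs. We also find the maximal capacity in high dimensions to order $1/n$, for infinitely many exponents.
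\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

For $0<\lambda<n$, we are concerned with the problem
\begin{equation}\label{prob}
\begin{cases}
\text{Minimize}\quad \displaystyle I_\lambda(\mu):=\iint |x-y|^{-\lambda}\,d\mu(x)d\mu(y)\\[.5em]
\text{over probability measures on $\R^n$ with } \diam(\supp\mu)\le 1 .
\end{cases}
\end{equation}
Burchard, Choksi and Hess-Childs~\cite{BCH} obtained it as the Gamma-limit, for $\alpha\to\infty$, of the attractive-repulsive energies
\[
\E_{\alpha,\lambda}(\mu):=\iint\bigl(|x-y|^{\alpha}+|x-y|^{-\lambda}\bigr)\,d\mu(x)d\mu(y).
\]
They showed that minimizers exist. Each one is the equilibrium measure of a convex body $W$ of constant width 1, and $W$ has the largest $\lambda$-capacity among sets of diameter 1.

For $\lambda\ge n-2$ the ball is now known to be optimal. In the sub-Newtonian regime $\lambda<n-2$, it was shown in~\cite{BCH} that $\supp\mu\subset\partial W$, and that the ball is not optimal when $n$ is large compared with $\lambda$. The authors suggested that for small $\lambda$, already in low dimensions, minimizers are asymmetric and occupy only part of $\partial W$.

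Our main result locates the exponent at which minimizers stop being surface densities. We write $\Hm^s$ for Hausdorff measure.

\begin{theorem}[Dimension of minimizers]\label{thm:main}
Let $n\ge3$ and $0<\lambda<n-2$. Let $\mu$ be a minimizer of Problem~\eqref{prob}, and let $W$ be a body of constant width $1$ that contains its support.
\begin{enumerate}
\item[(a)] If $\lambda>n-3$, then $\mu$ is absolutely continuous with respect to $\Hm^{n-1}$ on $\partial W$.
\item[(b)] If $\lambda<n-3$, then $\mu$ is concentrated on a Borel set of Hausdorff dimension at most $n-1-\eps$, where $\eps>0$ depends only on $n$ and $\lambda$.
\end{enumerate}
For all $0<\lambda<n-2$, the measure $\mu$ vanishes on $\Hm^{\lambda+1}$-null sets.
\end{theorem}

No regularity of $\mu$ or $W$ is assumed. Part (a) and the last assertion are proved in Section~\ref{sec:mass}, and part (b) in Sections~\ref{sec:stab} and~\ref{sec:dim}.

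\begin{corollary}[Symmetry breaking]\label{cor:sym}
Let $n\ge4$ and $0<\lambda<n-3$. Then no minimizer of Problem~\eqref{prob} is radially symmetric about any point. The same holds for minimizers of $\E_{\alpha,\lambda}$ when $\alpha$ is large.
\end{corollary}

The exponent $n-3$ is suggested by scaling. Pushing a fine pattern of patches of size $b$ inwards by $b^2$ makes room for the opposite patches to move outwards. If mass is also shifted to the patches that move outwards, the energy drops by an amount of order $b^2$. Shifting an $(n-1)$-dimensional measure on the scale $b$ costs $b^{n-1-\lambda}$, which is smaller when $\lambda<n-3$.

This reasoning fails where the constraint is degenerate. For instance, all patches on a curved face of a Reuleaux triangle have the same opposite point. Our proof shows that a part of $\mu$ of dimension close to $n-1$ must face points of $\partial W$ that resemble corners. These points have to carry mass in order to balance the repulsive force, and we show that they cannot.

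A singular measure may still have full support. The next result, proved in Section~\ref{sec:supp}, excludes this further below the threshold.

\begin{theorem}[Support of minimizers]\label{thm:supp}
If $0<\lambda<n-5$, then $\supp\mu\neq\partial W$ for all $\mu$ and $W$ as in Theorem~\ref{thm:main}.
\end{theorem}

In Section~\ref{sec:cap} we turn to high dimensions. Let $e_n(\lambda)$ be the minimum in Problem~\eqref{prob}, that is, the reciprocal of the maximal capacity.

\begin{theorem}[Capacity in high dimensions]\label{thm:high}
Let $\lambda>0$ and $\gamma(t)=(1-t)^{-\lambda/2}-1$. Then
\[
\min_{0<t<1}\frac{\gamma(t)}{t^2}\le\liminf_{n\to\infty}n(e_n-1)\le\limsup_{n\to\infty}n(e_n-1)\le\min_{k=2,3,\dots}k^2\gamma(1/k).
\]
The outer terms agree for $\lambda=2$ and for an unbounded sequence of exponents, and their ratio tends to $1$ as $\lambda\to\infty$. In particular, $e_n(2)=1+4/n+o(1/n)$.
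\end{theorem}

For $\lambda=2$, the constant is approached by measures that cluster at the midpoints of the edges of a regular simplex.

\section{Related work and further questions}

\subsection{Comparisons with Related Results}
The optimality of the ball for $\lambda=n-2$ goes back to Szeg\H{o}~\cite{Sz}. Clark and Laugesen~\cite{CL1} placed Problem~\eqref{prob} in a general program on capacity ratios. In~\cite[Corollary~5]{CL2} they prove that the ball is optimal for $n-1\le\lambda<n$. They also explain there how the whole range $n-2<\lambda<n$ follows from a capacity ratio inequality of Su, Sun and Xiong; see also~\cite{De}. For negative exponents, see~\cite{LM,CL1,Fan}. Table~\ref{table} summarizes the picture for $\lambda>0$.

\begin{table}[h]
\caption{\small Minimizers of Problem~\eqref{prob}. The last three rows are proved here.}\label{table}
\begin{tabular}{|c|c|}
\hline
Repulsion & Geometry\\ \hline
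$n-2\le\lambda<n$ & the ball is optimal\\ \hline
$n-3<\lambda<n-2$ & $\mu$ has a density on $\partial W$\\ \hline
$\lambda<n-3$ & $\mu$ has dimension less than $n-1$\\ \hline
$\lambda<n-5$ & in addition, $\supp\mu\neq\partial W$\\ \hline
\end{tabular}
\end{table}

For finite $\alpha$, Balagu\'e, Carrillo, Laurent and Raoul~\cite{BCLR} proved that every part of a sub-Newtonian minimizer has dimension at least $\lambda+2$. They compare the potential at a point of the support with its local averages. Lemma~\ref{lem:touch} adapts this idea to the boundary of $W$, and improves the lower bound $\lambda$ noted in~\cite{BCH} for the limit problem to $\lambda+1$.

Upper bounds on the dimension are known for mildly repulsive kernels, whose minimizers are discrete~\cite{CFP}. Carrillo and Shu~\cite{CS} obtained fractal behavior for specially designed kernels that fail to be positive definite on small scales, and Shu~\cite{Sh} constructed kernels that break radial symmetry. In Problem~\eqref{prob} the kernel is positive definite, and the instability is caused by the constraint.

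For $\lambda=n-2$, absolute continuity is a case of Dahlberg's theorem on harmonic measure~\cite{Da}; see~\cite{DO} for a sub-Newtonian result on curves. The counting argument in Lemma~\ref{lem:pointed} is in the spirit of the cap coverings of convex geometry~\cite{BL}.

\subsection{Further Questions}
Our arguments do not cover the endpoint $\lambda=n-3$, and they do not identify the optimal body for $n-3\le\lambda<n-2$. In particular, they do not explain the asymmetry seen in the three-dimensional simulations of~\cite{BCH}. We do not know whether Theorem~\ref{thm:supp} extends to all $\lambda<n-3$. The value of $\eps$ produced by the proof is surely not optimal, and the exact dimension of minimizers remains open.

\section{Mass and Curvature}\label{sec:mass}

In Sections~\ref{sec:mass}--\ref{sec:supp}, $\mu$ and $W$ are as in Theorem~\ref{thm:main}, and
\[
d=n-1,\qquad D=d-\lambda,\qquad E=I_\lambda(\mu),\qquad U(x)=\int|x-y|^{-\lambda}d\mu(y).
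\]
Thus $D>1$, and the threshold is $D=2$. Balls are closed. Constants $c,C>0$ may depend on $n,\lambda,\mu,W$ and on sets fixed in a proof, but never on the length scales.

Since $\mu$ is the equilibrium measure of $W$, it is supported on $\partial W$. Moreover $U\le E$ on $\supp\mu$, and $U\ge E$ on $W$ outside a set of capacity zero~\cite[pp.~137, 162]{L}. As $U$ is superharmonic, it follows that
\begin{equation}\label{frostman}
U\le E\ \text{ on }\supp\mu,\qquad U=E\ \ \mu\text{-a.e.},\qquad U\ge E\ \text{ in }\operatorname{int}W.
\end{equation}

Fix a Borel choice of outer unit normal $\omega(x)$ for $x\in\partial W$, and put
\[
x_t=x-t\omega(x),\qquad Tx=x_1 .
\]
By constant width, $Tx$ is a boundary point with outer normal $-\omega(x)$, and $W$ is the intersection of the unit balls centered at its points~\cite{Sch}. For $w\in W$ we have $|Tx-w|\le1$ and
\[
|x_t-w|^2=(1-t)|x-w|^2+t|Tx-w|^2-t(1-t).
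\]
Hence
\begin{equation}\label{geom}
\omega(x)\cdot(x-w)\ge\tfrac12|x-w|^2,\qquad |x_t-w|\le1-\tfrac t4\quad(0\le t\le\tfrac12).
\end{equation}
In particular, $B(x_t,t/4)\subset W$ for $t\le\frac12$. The outward force at $x$ is measured by
\[
g(x)=\int\frac{\omega(x)\cdot(x-y)}{|x-y|^{\lambda+2}}\,d\mu(y),\qquad \tau=g\mu .
\]
By~\eqref{geom}, the integrand is nonnegative and $g\ge U/2\ge1/2$.

\begin{lemma}\label{lem:force}
The total force is finite: $\tau(\R^n)\le E$.
\end{lemma}

\begin{proof}
The image of $\mu$ under $x\mapsto x+t\omega(x)$ has support of diameter at most $1+2t$. By minimality and scaling,
\[
(1+2t)^{-\lambda}E\le\iint\Bigl(|x-y|^2+2t\,(\omega(x)-\omega(y))\cdot(x-y)\Bigr)^{-\lambda/2}d\mu(x)d\mu(y).
\]
Subtract this from $E$, divide by $t$, and apply Fatou's lemma as $t\to0$. This gives $2\lambda\int g\,d\mu\le2\lambda E$.
\end{proof}

For an integer $j$ with $\lambda+1<j\le n$, let $m_r(\rho)$ be the mean of $|\rho e_1+v|^{-\lambda}$ over the ball $|v|\le r$ in $\R^j$.

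\begin{lemma}\label{lem:mean}
Let $x\in\supp\mu$ and $0<t\le\min\{8r,\frac12\}$. The mean of $U$ over any $j$-dimensional disc of radius $r$ centered at $x_t$ is at most
\[
\int m_r(|x-y|)\,d\mu(y)+Ct\,g(x).
\]
\end{lemma}

\begin{proof}
For fixed $|z|$ and $|v|$, the sum $|z+v|^{-\lambda}+|z-v|^{-\lambda}$ increases with $|z\cdot v|$. So the mean of $|\cdot-y|^{-\lambda}$ over the disc is at most $m_r(|x_t-y|)$.

The function $m_r$ is decreasing, being a convolution of symmetric decreasing functions. By the divergence theorem, $m_r'$ is an integral of the kernel over a $(j-1)$-sphere, which converges because $\lambda<j-1$. Also, $m_r$ is smooth and even for $|\rho|<r$. By scaling, $|m_r'(\rho)|\le C\rho(r+\rho)^{-\lambda-2}$. Since
\[
|x-y|^2-|x_t-y|^2\le2t\,\omega(x)\cdot(x-y),\qquad |x-y|\le 8(r+|x_t-y|),
\]
we obtain
\[
m_r(|x_t-y|)-m_r(|x-y|)\le Ct\,\omega(x)\cdot(x-y)\,|x-y|^{-\lambda-2}.
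\]
Now integrate in $y$.
\end{proof}

We quantify the curvature of $W$ by the depth at which discs fit inside it. For $j\le d$ and $r\le\frac18$, let $h_j(x,r)$ be the least $t$ such that $W$ contains a $j$-dimensional disc of radius $r$ that is centered at $x_t$ and orthogonal to $\omega(x)$. By~\eqref{geom}, $r^2/2\le h_j(x,r)\le4r$. For $r>\frac18$ put $h_j(x,r)=1$. Then $h_j$ is nondecreasing in $r$.

\begin{lemma}\label{lem:touch}
Let $\lambda+1<j\le d$, $x\in\supp\mu$ and $b>0$. Then
\begin{equation}\label{touch}
\int\Bigl(|x-y|^{-\lambda}-(b^2+|x-y|^2)^{-\lambda/2}\Bigr)d\mu(y)\le Cg(x)\int_0^\infty\frac{b^{j-\lambda}\,h_j(x,r)}{(b+r)^{j+1-\lambda}}\,dr .
\end{equation}
Consequently,
\begin{equation}\label{mass}
\mu(B(x,b))\le Cg(x)\,b^j\int_b^\infty h_j(x,r)\,r^{\lambda-j-1}dr .
\end{equation}
\end{lemma}

\begin{proof}
For $r\le\frac18$, the relative interior of the disc that defines $h_j(x,r)$ lies in the interior of $W$. By~\eqref{frostman}, the mean of $U$ over this disc is at least $U(x)$. Lemma~\ref{lem:mean} gives
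\begin{equation}\label{single}
U(x)-\int m_r(|x-y|)\,d\mu(y)\le Cg(x)h_j(x,r).
\end{equation}
For $r>\frac18$ this holds because $U(x)\le E$ and $g\ge\frac12$.

The probability density on $\R^j$ proportional to $(b^2+|v|^2)^{\lambda/2-j}$ has the potential $(b^2+|\xi|^2)^{-\lambda/2}$; this is the classical identity for the Hardy--Littlewood--Sobolev optimizer~\cite{Li}. This density is a mixture of uniform distributions on centered balls, whose radius has the probability density
\[
c\,b^{j-\lambda}r^{j+1}(b^2+r^2)^{\lambda/2-j-1}\le Cb^{j-\lambda}(b+r)^{\lambda-j-1}.
\]
Integrating~\eqref{single} against it proves~\eqref{touch}. The integrand on the left of~\eqref{touch} is positive, and at least $cb^{-\lambda}$ on $B(x,b)$. Since $h_j$ is monotone in $r$, we get~\eqref{mass}.
\end{proof}

Taking $j=d$ and using $h_d(x,r)\le8r$, we find
\begin{equation}\label{lower}
\mu(B(x,b))\le Cg(x)\,b^{\lambda+1}\qquad(x\in\supp\mu,\ b>0).
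\end{equation}
Since $g$ is finite $\mu$-almost everywhere, this proves the last assertion of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:curv}
There is a finite measure $\Cm\neq0$ on $\partial W$ such that
\[
h_d(x,r)\le Cr^{2-d}\,\Cm(B(x,Cr))\qquad(x\in\partial W,\ 0<r\le1).
\]
\end{lemma}

\begin{proof}
Cover $\partial W$ by finitely many charts in which it is the graph of a Lipschitz convex function $\psi$. Let $\Cm$ be surface area plus the measures $\Delta\psi$, lifted to $\partial W$. The first term takes care of radii that are not small.

Let $x$ lie over $\xi$, and let $\ell$ be the affine function whose graph is $x+\omega(x)^\perp$. Then $u=\psi-\ell$ is convex and nonnegative, with $u(\xi)=0$. For small $r$ we have $h_d(x,r)\le\sup_{B(\xi,5r)}u$. By subharmonicity this is at most $CM(10r)$, where $M(\rho)$ is the mean of $u$ over $\partial B(\xi,\rho)$. As $M$ is convex and $M(0)=0$, we have $M(\rho)\le\rho M'(\rho+)\le C\rho^{2-d}\Delta\psi(B(\xi,\rho))$.
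\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Here $1<D<2$, so the function
\[
f(y)=\int|y-w|^{2-D-d}\,d\Cm(w)
\]
is integrable with respect to $\Hm^d$ on $\partial W$. Insert Lemma~\ref{lem:curv} into~\eqref{mass} with $j=d$, and exchange the integrals. For $x\in\supp\mu$ and $b\le1$ this gives
\[
\mu(B(x,b))\le Cg(x)\,b^d\int(b+|x-w|)^{2-D-d}d\Cm(w)\le Cg(x)\int_{\partial W\cap B(x,b)}f\,d\Hm^d .
\]
The upper derivative of $\mu$ with respect to the finite measure $f\,\Hm^d|_{\partial W}$ is therefore finite $\mu$-almost everywhere. This implies absolute continuity~\cite[Theorem~2.12]{M}.
\end{proof}

\section{Stability}\label{sec:stab}

We now push one part of $\mu$ inwards and use the space gained to move another part outwards. For $F\subset\partial W$ and $t\ge0$, set
\[
N_t(F)=\{x\in W: |x-y|\ge1-t\ \text{ for some }y\in F\}.
\]
We also write $k_t(z)=\min\{|z|^{-\lambda},\,t^2|z|^{-\lambda-2}\}$.

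\begin{lemma}\label{lem:key}
Let $B$ be a ball of radius $\frac18$, and let $0<t\le\frac1{16}$. Let $F\subset B\cap\supp\mu$ and $A\supset N_t(F)\cap\supp\mu$ be Borel sets. Suppose that $\nu_+$ is a positive measure of finite energy concentrated on $F$. Suppose that $\nu_0$ is a signed measure concentrated on $B$, with $|\nu_0|\le\mu$ and $\nu_0(B)=-\nu_+(F)$. Then
\begin{equation}\label{key}
c\,t\,\nu_+(F)\le t\,\tau(A)+I_\lambda(\nu_++\nu_0)+\iint k_t(x-y)\,d\nu_+(x)d\nu_+(y).
\end{equation}
\end{lemma}

\begin{proof}
As $N_t(F)$ misses $B$, we may assume that $A\subset\supp\mu\setminus B$. Let $\sigma_x$ be the uniform probability measure on $B(x_{8t},t)\subset W$, and let $\nu^*$ be the image of $\nu_+$ under $y\mapsto y+t\omega(y)$. Consider the probability measure
\[
\mu'=\mu+\rho+\nu_0+\nu^*,\qquad \rho=\int_A(\sigma_x-\delta_x)\,d\mu(x).
\]
Apart from $\nu^*$, it lives on $W$. For $y\in F$, the point $y+t\omega(y)$ is within distance $1$ of $\supp\mu\setminus A$, by the choice of $A$. It is within distance $1$ of each ball $B(x_{8t},t)$ by~\eqref{geom}, and also of the support of $\nu^*$. So $\mu'$ is admissible in Problem~\eqref{prob}. Since $I_\lambda$ is positive definite,
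\[
0\le2\int U\,d(\rho+\nu_0+\nu^*)+3I_\lambda(\rho)+3I_\lambda(\nu_++\nu_0)+3I_\lambda(\nu^*-\nu_+).
\]

By~\eqref{geom}, $U(y+t\omega(y))\le(1+t)^{-\lambda/2}U(y)\le E-ct$ on $F$. Since $U=E$ holds $|\nu_0|$-almost everywhere,
\[
\int U\,d(\nu_0+\nu^*)\le-ct\,\nu_+(F).
\]
For $j=n$ we have $m_t(s)\le s^{-\lambda}$ by superharmonicity. Hence Lemma~\ref{lem:mean} gives $\int U\,d\rho\le Ct\,\tau(A)$.

The mutual energy of $\sigma_x-\delta_x$ and $\sigma_y-\delta_y$ is at most $Ck_t(x-y)$. To see this, drop the negative terms when $|x-y|\le40t$, and use Taylor's formula otherwise. By~\eqref{lower}, $\int k_t(x-y)\,d\mu(y)\le Ct\,g(x)$, and so $I_\lambda(\rho)\le Ct\,\tau(A)$. The map $y\mapsto y+t\omega(y)$ does not decrease distances, so the same reasoning gives $I_\lambda(\nu^*-\nu_+)\le C\iint k_t\,d\nu_+d\nu_+$.
\end{proof}

\section{Dimension of Minimizers}\label{sec:dim}

In this section $D>2$. For $x\in\partial W$, consider the support function
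\[
H_x(v)=\max_{w\in W}\,(w-x)\cdot v,\qquad v\in\R^n .
\]
It is nonnegative, convex and homogeneous of degree one. We say that $x$ is {\bf $q$-pointed} in the direction of a unit vector $\theta$ if
\[
H_x(v)\le|v-\theta|^q\qquad\text{for all unit vectors $v$ near $\theta$.}
\]
A corner whose normal cone has interior points is $q$-pointed for every $q$. A ball has no $q$-pointed points when $q>2$.

The lower local dimension of a finite measure $\nu$ at $x$ is
\[
\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}.
\]
We use two standard facts~\cite[Chapter~10]{Fa}. The set where it is at most $s$ has Hausdorff dimension at most $s$. On a set of Hausdorff dimension at most $s$, it is $\nu$-almost everywhere at most $s$.

\begin{lemma}\label{lem:flat}
For $2<q<D$ there is $\eps=\eps(n,\lambda,q)\in(0,D-2)$ with the following property. Let $Z_0\subset\supp\mu$ be a compact set of diameter at most $\frac18$, and suppose that $\mu(B(y,r))\le Cr^{d-\eps}$ for all $y\in Z_0$ and $r>0$. Then for $\mu$-almost every $y\in Z_0$, we have $N_0(y)=\{Ty\}$, and $Ty$ is $q$-pointed.
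\end{lemma}

\begin{proof}
Assume $\eps<\min\{\frac16,D-2\}$, and write $\theta(y)=-\omega(y)=Ty-y$. Call $\beta\in(0,1)$ {\em admissible} if for $\mu$-almost every $y\in Z_0$,
\begin{equation}\label{adm}
N_t(y)\subset B(Ty,t^\beta)\qquad\text{for all small }t>0 .
\end{equation}
We find one admissible exponent and then improve it repeatedly.

\smallskip
{\em Step 1. Every $\beta<(1-2\eps)/(2-2\eps)$ is admissible.}
Let $x\in N_t(y)$, and let $u$ be the component of $x-y$ orthogonal to $\theta(y)$. Since $0\le\theta(y)\cdot(x-y)\le1$, we have $|x-Ty|\le2|u|+2t$. Let $r\le\frac18$ and $h=h_d(y,r)$. If $u\neq0$, the point $y_h-ru/|u|$ lies in $W$, so its distance from $x$ is at most $1$. This gives $r|u|\le t+h$. Thus
\begin{equation}\label{near}
|x-Ty|\le2t+2\,\frac{t+h_d(y,r)}{r}.
\end{equation}
The set where $\Cm$ has lower local dimension at most $d-2\eps$ has measure zero for $\mu|_{Z_0}$. By Lemma~\ref{lem:curv}, almost every $y\in Z_0$ therefore satisfies $h_d(y,r)\le Cr^{2-2\eps}$ for small $r$. Now take $r=t^{1/(2-2\eps)}$ in~\eqref{near}.

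\smallskip
{\em Step 2. Suppose that $\beta$ is admissible and $\beta(D-5\eps)\ge1+6\eps$. Then for almost every $y\in Z_0$, the point $Ty$ is $\tilde q$-pointed in the direction $\theta(y)$ whenever}
\[
\tilde q<\frac{1+\beta(D-5\eps)}{1+6\eps}.
\]
It suffices to work on a compact set $Z\subset Z_0$ on which~\eqref{adm} holds for all $t\le t_0$, with one $t_0$. Put $\sigma=\mu|_Z$. For a small dyadic number $a$, let
\[
t=a^{D-5\eps},\qquad b=t^\beta,\qquad\delta=a^{1+6\eps},\qquad p=a^{2\eps},
\]
so that $b\le\delta\le a$. Partition $\R^n$ into cubes $Q$ of side $a$, and also into cubes $R$ of side $b$. Call the sets $G=Z\cap Q\cap T^{-1}(R)$ {\em groups}, and call $G$ {\em light} if $\sigma(G)\le p\,\sigma(Q)$.

We first show that the light groups have total mass $O(a^\eps)$. For each $Q$ of positive mass, regard the polynomials of degree at most $n$ as a subspace of $L^1(\sigma|_Q)$, and choose an Auerbach basis $(P_i)$ of it. This means that $\|P_i\|_1=1$, and that the coefficients of any $P$ in this basis are bounded by $\|P\|_1$. Thus $|P|\le\|P\|_1\sum_i|P_i|$ almost everywhere. By Markov's inequality,
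\begin{equation}\label{auerbach}
\sum_i|P_i|\le\frac{a^{-\eps}}{\sigma(Q)}
\end{equation}
outside a subset of $Q$ of mass at most $Ca^\eps\sigma(Q)$. Let $Y$ be the union of the light groups with these subsets removed. We must show that $\sigma(Y)\le Ca^\eps$.

Select each cube $R$ independently with probability $p$, and call $y\in Y$ selected if $Ty$ lies in a selected cube. Let $F$ be the union of the selected parts of those sets $Y\cap Q$ whose selected part has mass at most $4p\,\sigma(Q)$. Given that a point of $Y\cap Q$ is selected, the selected part of $Y\cap Q$ has expected mass at most $2p\,\sigma(Q)$, because the group of that point is light. So each point of $Y$ belongs to $F$ with probability at least $p/2$. Let $A$ be the union of the selected cubes and their neighbors. Then $A\supset N_t(F)$, and
\[
\mathbb E\,\sigma(F)\ge\tfrac p2\,\sigma(Y),\qquad\mathbb E\,\tau(A)\le3^npE .
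\]

Put $\nu_+=\frac14a^{-\eps}\sigma|_F$. By~\eqref{auerbach}, every polynomial $P$ of degree at most $n$ satisfies
\[
\Bigl|\int_QP\,d\nu_+\Bigr|\le\tfrac14a^{-\eps}\cdot4p\,\sigma(Q)\cdot\frac{a^{-\eps}\|P\|_1}{\sigma(Q)}=\|P\|_1 .
\]
By the Hahn--Banach theorem there is a signed measure $\nu_0$ with $|\nu_0|\le\sigma$ such that, on each $Q$, all moments of $\nu=\nu_++\nu_0$ of degree at most $n$ vanish. We have $|\nu|\le Ca^{-\eps}\sigma$. Using Taylor's formula for pairs of distant cubes, we get
\[
I_\lambda(\nu)\le Ca^{-2\eps}\iint\min\Bigl\{1,\frac{a^{n+1}}{|x-y|^{n+1}}\Bigr\}\frac{d\sigma(x)d\sigma(y)}{|x-y|^{\lambda}}\le Ca^{D-3\eps}.
\]
Since $d-\eps>\lambda+2$, the last term in~\eqref{key} is at most $Ca^{-2\eps}t^2\le Ca^{D-3\eps}$. Taking expectations in~\eqref{key} yields
\[
c\,t\,a^{\eps}\sigma(Y)\le t\,a^{2\eps}+a^{D-3\eps}=2t\,a^{2\eps},
\]
as required.

Discard the light groups, and also the cubes $Q$ with $\sigma(Q)<a^{d+\eps}$. At most $Ca^{-d}$ cubes meet $\partial W$, so we lose mass $O(a^\eps)$. Every remaining group has mass at least $a^{d+3\eps}$, and hence there are at most $a^{-d-3\eps}$ of them.

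For such a group $G$, let $K_G$ be the closed convex hull of $\theta(G)$ in the unit sphere. Its diameter is at most $Ca$. The $\delta$-neighborhood of its boundary in the sphere can therefore be covered by $C(a/\delta)^{d-1}$ balls of radius $\delta$. Since $y=Ty-\theta(y)$ and $b\le\delta$, the points $y\in G$ with $\theta(y)$ in one of these balls lie in a ball of radius $C\delta$. Discard all such points. Their total mass is at most
\[
Ca^{-d-3\eps}(a/\delta)^{d-1}\delta^{d-\eps}=Ca^{2\eps-6\eps^2}\le Ca^\eps .
\]

Let $y\in G$ be a point that has not been discarded. The vector $\theta(y')$ is an outer normal at $Ty'$, so for all $y'\in G$,
\[
H_{Ty}(\theta(y'))=(Ty'-Ty)\cdot\theta(y')\le(Ty'-Ty)\cdot(\theta(y')-\theta(y))\le Cab .
\]
By convexity, $H_{Ty}\le Cab$ on $K_G$. In particular,
\[
H_{Ty}(v)\le Ca^{1+\beta(D-5\eps)}\qquad\text{if }|v|=1\text{ and }|v-\theta(y)|\le a^{1+6\eps}.
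\]
By the Borel--Cantelli lemma, almost every $y\in Z$ satisfies this for all small dyadic $a$. This proves Step 2.

\smallskip
{\em Step 3. If the conclusion of Step 2 holds for some $\tilde q>2$, then every $\beta<1-1/\tilde q$ is admissible.}
Let $x\in N_t(y)$, $u=x-Ty\neq0$ and $\theta=\theta(y)$. By Step 1, $|u|$ is small when $t$ is. From $|u+\theta|\ge1-t$ we get $-\theta\cdot u\le t+|u|^2/2$. On the other hand, for small $\eta>0$,
\[
\theta\cdot u+\eta|u|\le H_{Ty}\bigl(\theta+\eta u/|u|\bigr)\le C\eta^{\tilde q}.
\]
The choice $\eta=c|u|^{1/(\tilde q-1)}$ gives $c|u|^{\tilde q/(\tilde q-1)}\le t+|u|^2/2$. Since $\tilde q/(\tilde q-1)<2$, it follows that $|u|\le Ct^{1-1/\tilde q}$.

\smallskip
{\em Step 4.} In the limit $\eps\to0$, Steps 1--3 produce the exponents
\[
\beta_0=\tfrac12,\qquad q_i=1+D\beta_i,\qquad\beta_{i+1}=1-1/q_i .
\]
Since $D>2$, we have $q_0>2$, and the $q_i$ increase to $D$. Fix $i$ with $q_i>q$. By continuity, the same finite number of steps can be carried out for small $\eps>0$, and they reach the exponent $q$. Finally,~\eqref{adm} implies $N_0(y)=\{Ty\}$.
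\end{proof}

\begin{lemma}\label{lem:pointed}
There is $q\in(2,D)$, depending only on $n$ and $\lambda$, such that the set of $q$-pointed points has $\mu$-measure zero.
\end{lemma}

\begin{proof}
Let $2<q<D$ and $q'=q/(q-1)$. Fix $\delta_0>0$, and let $X$ be the set of $x\in\partial W$ that satisfy the defining inequality for some $\theta$ and all unit vectors $v$ with $|v-\theta|<\delta_0$. It suffices to show that $\mu(X)=0$. For $1\le j\le d$ and $1\le p\le q'$, define
\begin{align*}
X_j(p)&=\{x\in X:h_j(x,r)>r^p\text{ for arbitrarily small }r\},\\
\Delta_j(p)&=2(j-1)(1-p/q')+d(p-1).
\end{align*}

{\em Step 1. We have $\dim X_j(p)\le\Delta_j(p)$ and $\dim X\le d(q'-1)$.}
For a small dyadic $b$, put $t=(b/2)^p$ and $X_b=\{x\in X:h_j(x,b)>t\}$. Each point of $X_j(p)$ lies in infinitely many $X_b$. So it is enough to show that a $b$-separated subset of $X_b$ has at most $Cb^{-\Delta_j(p)}$ points.

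To $x\in X_b$ we attach the convex body
\[
P_x=\{v\in\R^n:|v|\le2,\ H_x(v)\le t\}.
\]
It contains the segment from $0$ to $\omega=\omega(x)$. Since $x\in X$, it also contains a ball of radius $ct^{1/q}$.

Next, let $S=\{v\perp\omega:x_t+v\in W\}$, and let $S^\circ$ be its polar in $\omega^\perp$. By~\eqref{geom}, $|u|\le4/t$ on $S^\circ$. We claim that
\begin{equation}\label{polar}
H_x(\omega+tu)\le2t\qquad(u\in S^\circ).
\end{equation}
Indeed, write $w\in W$ as $w=x_s+v$ with $v\perp\omega$. Then $(w-x)\cdot(\omega+tu)=-s+t\,u\cdot v$. If $s\ge t$, the segment from $x$ to $w$ shows that $(t/s)v\in S$, so this quantity is not positive. If $s<t$, the segment from $w$ to $Tx$ shows that $v/2\in S$, so $u\cdot v\le2$. This proves~\eqref{polar}, and hence $\frac15(\omega+tS^\circ)\subset P_x$.

As $h_j(x,b)>t$, the symmetric body $S\cap(-S)$ contains no centered $j$-dimensional disc of radius $b$. By John's theorem, its polar contains a centered disc of dimension $d-j+1$ and radius $c/b$. This polar is the convex hull of $\pm S^\circ$, so it lies in $S^\circ-S^\circ$. It follows that $P_x-P_x$ contains a disc of dimension $d-j+2$ and radius $ct/b$.

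By John's theorem again, there is a centered ellipsoid $J_x$ with $z_x+J_x\subset P_x\subset z_x+nJ_x$ for some $z_x$. We have shown that its semi-axes $a_1\ge\dots\ge a_n$ satisfy
\begin{equation}\label{axes}
a_1\ge c,\qquad a_{d-j+2}\ge ct/b,\qquad a_n\ge ct^{1/q}.
\end{equation}
Its volume is therefore at least $c(t/b)^{d-j+1}t^{(j-1)/q}$.

Suppose that $z_x+\frac12J_x$ meets $P_{\tilde x}$ in a point $v$. The linear function $\ell(u)=(\tilde x-x)\cdot u=H_x(u)-H_{\tilde x}(u)$ satisfies $\ell\le t$ on $P_x$, and $\ell(v)\ge-t$. Since $v+\frac12J_x\subset P_x$, we get $|\ell|\le4t$ on $J_x$. Thus $\tilde x$ lies in a box centered at $x$ with sides $8t/a_i$. By~\eqref{axes}, this box contains at most $C(t^{1/q'}/b)^{j-1}$ points that are $b$-separated.

So for $x$ in a $b$-separated subset of $X_b$, the sets $z_x+\frac12J_x\subset B(0,2)$ overlap at most $C(t^{1/q'}/b)^{j-1}$ times. Comparing volumes, their number is at most
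\[
C\,\frac{(t^{1/q'}/b)^{j-1}}{(t/b)^{d-j+1}\,t^{(j-1)/q}}\le Cb^{-\Delta_j(p)}.
\]
For $j=1$ and $p=q'$, the numbers $t^{1/q}$ and $t/b$ are comparable. Then~\eqref{axes} holds for all $x\in X$, without any condition on $h_j$. This gives $\dim X\le\Delta_1(q')=d(q'-1)$.

\smallskip
{\em Step 2.} Consider the affine functions $f_j(p)=\lambda+p-\Delta_j(p)$. In the limiting case $q=D$,
\[
f_j(q')=\frac{\lambda(D-2)}{D-1}>0,\qquad f_j(1)=\lambda+1-\frac{2(j-1)}{D}.
\]
Still for $q=D$, we have the following inequalities.
\begin{enumerate}
\item[(i)] If $\lambda>1$, then $Df_d(1)=(\lambda-1)(D-2)>0$.
\item[(ii)] If $\lambda\le1$ and $d\ge4$, then $Df_3(1)\ge(\lambda+1)(4-\lambda)-4>0$.
\item[(iii)] If $d=3$, then $f_2(1)>0$ and $f_3(2-\lambda)=(D-2)^2/D>0$.
\end{enumerate}
These cases are exhaustive, because $d>\lambda+2$. Fix $q<D$ so close to $D$ that all the strict inequalities persist.

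Let $s(x)$ be the lower local dimension of $\mu$, and put $p_x=s(x)-\lambda$. By~\eqref{lower} and Step 1, almost every $x\in X$ satisfies $g(x)<\infty$ and
\[
1\le p_x\le d(q'-1)-\lambda=q'-f_j(q')<q'<2 .
\]
Moreover, for almost every $x\in X$ and all rational $p\in[1,q']$, the condition $x\in X_j(p)$ implies $s(x)\le\Delta_j(p)$.

Suppose that such a point $x$ exists, and let $s(x)<j\le d$. If $p$ is slightly larger than $p_x$, then $x\in X_j(p)$. Otherwise~\eqref{mass} would give $\mu(B(x,b))=O(b^{\lambda+p})$, contrary to the definition of $s(x)$. Letting $p$ decrease to $p_x$, we conclude that
\[
f_j(p_x)\le0\qquad\text{whenever }s(x)<j\le d .
\]
Recall that $s(x)<\lambda+2$. Take $j=d$ in case (i), and $j=3$ in case (ii). In case (iii), take $j=2$ if $s(x)<2$, and $j=3$ if $s(x)\ge2$, that is, if $p_x\ge2-\lambda$. Each time, $f_j$ is positive at both ends of an interval that contains $p_x$. This contradiction shows that $\mu(X)=0$.
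\end{proof}

We are now in a position to prove the dimension drop.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $q$ from Lemma~\ref{lem:pointed}, and then $\eps$ from Lemma~\ref{lem:flat}. Suppose that $\mu$ is not concentrated on a set of dimension at most $d-\eps$. Then its lower local dimension exceeds $d-\eps$ on a set of positive measure. So there is a set $Z_0$ as in Lemma~\ref{lem:flat} with $\mu(Z_0)>0$. Choose a compact $Z\subset Z_0$ of positive measure on which the conclusion of that lemma holds everywhere. Then $N_0(Z)$ consists of $q$-pointed points, and so $\tau(N_0(Z))=0$ by Lemma~\ref{lem:pointed}.

Apply Lemma~\ref{lem:key} with $F=Z$, $A=N_t(Z)$ and $\nu_+=-\nu_0=\mu|_Z$. Since $d-\eps>\lambda+2$, it gives
\[
c\,\mu(Z)\le\tau(N_t(Z))+Ct .
\]
As $t\to0$, the compact sets $N_t(Z)$ decrease to $N_0(Z)$. The measure $\tau$ is finite, so $\mu(Z)=0$, a contradiction.
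\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
A radial probability measure without atoms is a mixture of uniform measures on spheres. It therefore vanishes on sets of dimension less than $n-1$, and cannot be a minimizer by Theorem~\ref{thm:main}(b).

By~\cite[Theorem~1 and Lemma~6]{BCH}, minimizers of $\E_{\alpha,\lambda}$ converge weakly to a minimizer of Problem~\eqref{prob} as $\alpha\to\infty$, after translations and along a subsequence. If they were radial, their centers would stay bounded by tightness, and the limit would be radial.
\end{proof}

\section{Support of Minimizers}\label{sec:supp}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
Here $D>4$. Assume that $\supp\mu=\partial W$. By Alexandrov's theorem~\cite{Sch}, $\partial W$ is twice differentiable and $\omega$ is differentiable at $\Hm^d$-almost every point $y$. There, the derivative $dT$ has the eigenvalues $1-\kappa_i$, where the $\kappa_i$ are the principal curvatures. Also $h_d(y,r)\le C(y)r^2$, so~\eqref{near} gives $N_t(y)\subset B(Ty,C(y)\sqrt t)$ for small $t$.

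\smallskip
{\em Step 1. The rank of $dT$ is at most $2$ almost everywhere.}
Suppose not. By~\cite[3.1.8, 3.2.2]{Fe}, there are linear maps $\pi:\R^n\to\R^3$ and $\pi':\R^n\to\R^{d-3}$ and a compact set $Z\subset\partial W$ of positive area on which $y\mapsto(\pi Ty,\pi'y)$ is bi-Lipschitz. We may assume that the bound on $N_t(y)$ is uniform on $Z$, and that $Z$ lies in a ball $B$ of radius $\frac18$ centered on $Z$.

Partition $\R^3$ into cubes $R_i$ of side $b=\sqrt t$, and put $F_i=Z\cap(\pi T)^{-1}(R_i)$. Then
\[
\Hm^d(F_i\cap B(x,r))\le Cb^3r^{d-3}\qquad(x\in\R^n,\ r>0).
\]
At most $Cb^{-3}$ of the $F_i$ are nonempty, so at least $cb^{-3}$ of them have area at least $cb^3$. Each $N_t(F_i)$ lies in the preimage $A_i$ under $\pi$ of the $Cb$-neighborhood of $R_i$. The sets $A_i$ have bounded overlap. Hence for some $i$, we have both $\Hm^d(F_i)\ge cb^3$ and $\tau(A_i)\le Cb^3$.

The normalized area measure $\sigma$ on this $F_i$ satisfies $I_\lambda(\sigma)\le C$, since $d-3>\lambda$. For $0<\eta<1$, apply Lemma~\ref{lem:key} with
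\[
\nu_+=\eta t\,\sigma,\qquad\nu_0=-\eta t\,\mu|_B/\mu(B).
\]
It gives $c\eta t^2\le t^{5/2}+\eta^2t^2$. This is false when $\eta$ is small and $t\to0$.

\smallskip
{\em Step 2. The function $V(y)=\int|y-w|^{-\lambda-2}d\mu(w)$ is bounded on $\partial W$.}
It is finite almost everywhere, because $\lambda+2<d$. By Step 1, at almost every $y$ at least $j=d-2$ principal curvatures equal $1$. So $h_j(y,r)\le r^2$ for small $r$.

Divide~\eqref{touch} by $b^2$ and let $b\to0$. Since $j>\lambda+2$, dominated convergence on the right and Fatou's lemma on the left give $V(y)\le Cg(y)$, with $C$ independent of $y$. By the Cauchy--Schwarz inequality, $g(y)\le(EV(y))^{1/2}$. Thus $V\le C$ almost everywhere on $\partial W$. By lower semicontinuity, this holds everywhere on $\partial W$.

\smallskip
{\em Step 3.} Put $\Phi(y)=\int(y-w)|y-w|^{-\lambda-2}d\mu(w)$. For $y,y'\in\partial W$, Step 2 yields
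\begin{align*}
|\Phi(y')-\Phi(y)|&\le C|y'-y|,\\
|U(y')-U(y)+\lambda\,\Phi(y)\cdot(y'-y)|&\le C|y'-y|^2 .
\end{align*}
Indeed, the corresponding inequalities for the integrands hold with the factor $|y-w|^{-\lambda-2}+|y'-w|^{-\lambda-2}$ on the right. In particular, $U$ is continuous on $\partial W=\supp\mu$, and hence equal to $E$ there.

It follows that $\Phi(y)\cdot(y'-y)=O(|y'-y|^2)$ on $\partial W$, while $\Phi\cdot\omega=g\ge\frac12$. So the normal is unique at every point, and $\omega=\Phi/|\Phi|$ is Lipschitz. Then $T$ is a Lipschitz involution of $\partial W$, and $dT$ has rank $d>2$ almost everywhere. This contradicts Step 1.
\end{proof}

\section{Capacity Estimates}\label{sec:cap}

It was shown in~\cite[Lemma~12]{BCH} that $e_n\to1$. We sharpen this in both directions. The lower bound uses the trace argument behind Welch's inequality~\cite{We}. The upper bound uses the positive orthant of a sphere, which also underlies the small bodies of constant width constructed in~\cite{ABNPR}.

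\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\mu$ be admissible in Problem~\eqref{prob}, and put $t(x,y)=1-|x-y|^2$. On the support this kernel takes values in $[0,1]$, and $I_\lambda(\mu)-1=\iint\gamma(t)\,d\mu\,d\mu$. It defines a symmetric operator on $L^2(\mu)$ of trace $1$, whose range lies in the span of $1,x_1,\dots,x_n,|x|^2$. By the Cauchy--Schwarz inequality for its eigenvalues, $\iint t^2\,d\mu\,d\mu\ge1/(n+2)$. This proves the lower bound.

For the upper bound, fix integers $k\ge2$ and $m>\lambda$, and let $0<\delta<1$. Choose $k+m$ distinct coordinates of $\R^n$ at random. Let $u$ have the entry $1$ in the first $k$ of them, independent entries uniform in $[0,\delta]$ in the other $m$, and zeros elsewhere. Let $\mu$ be the law of $x=u/(\sqrt2|u|)$. Two independent samples satisfy $t(x,x')=u\cdot u'/(|u||u'|)\ge0$, so $\mu$ is admissible. There are three cases.
\begin{itemize}
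\item If the samples share no coordinate, then $t=0$.
\item They share exactly one coordinate with probability at most $(k+m)^2/n$. Both entries there equal $1$ with probability at most $k^2/n$, and then $t\le1/k$. Otherwise $t\le\delta$.
\item They share two or more coordinates with probability $O(n^{-2})$. Given the coordinates, $x$ is a bi-Lipschitz image of a uniform point in an $m$-dimensional cube. Since $m>\lambda$, the conditional mean of $|x-x'|^{-\lambda}$ is bounded independently of $n$.
\end{itemize}
Therefore $\limsup n(e_n-1)\le k^2\gamma(1/k)+(k+m)^2\gamma(\delta)$. Now let $\delta\to0$.

The function $\gamma(t)/t^2$ is strictly convex on $(0,1)$, as its series expansion shows, and it diverges at both ends. Its minimum point $t_\lambda$ thus depends continuously on $\lambda$. For $\lambda=2$ the function is $1/(t(1-t))$, so $t_2=\frac12$ and the minimum is $4$.

As $\lambda\to\infty$, the value at $t=1/\lambda$ is $O(\lambda^2)$, while the values for $t$ away from $0$ grow exponentially. Hence $t_\lambda\to0$. So for each $k\ge2$ there is an exponent with $t_\lambda=1/k$, at which the two bounds agree, and these exponents are unbounded. Finally, the choice $k=\lceil1/t_\lambda\rceil$ shows that the ratio of the upper to the lower bound is at most $(1+t_\lambda)^2$.
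\end{proof}

\end{document}
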